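# Real-time calculation of Lévy parameters under arbitrary bounded volatility, with the optimal error for the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive explicit formulas for the Lévy parameters of a time series whose volatility and skewness may change in any bounded way from one step to the next. They rest on a resummation of the empirical characteristic function that is linear in the volatility up to an exponentially small remainder. They need one pass through the data and $O(\ln^2 n)$ running sums. From $n$ observations the exponent $\alpha$ is obtained with root-mean-square error of order $\sqrt{(2-\alpha)\ln n/n}+\ln n/n$, uniformly up to the Gaussian value $\alpha=2$. We prove that no method can improve this order. The same formulas follow a time-dependent exponent at the minimax rate.

## I. Introduction

Fluctuations in many macroscopic systems have heavier tails than a Gaussian. Since Mandelbrot's study of prices [1], the Lévy-stable laws have been a standard description of them. Their exponent $\alpha$ measures the distance from ordinary diffusion, and one would like to know it while the data arrive.

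Jurisch [2] proposed explicit formulas for this purpose. He matches a Padé-resummed cumulant function to the Lévy form and finds the exponent $24/(12+\tilde\sigma_4)$, where $\tilde\sigma_4$ is the running normalized fourth cumulant. No error bound is given, and the formula has a systematic error, because a changing volatility also produces kurtosis. For independent Gaussian data whose variance alternates between $b$ and $1$, it converges to $24/[12+3(1-b)^2/(1+b)^2]<2$.

For independent, identically distributed data the problem is well understood. There are explicit estimators based on the characteristic function [3], on quantiles [4] and on logarithmic moments [5]. Finite-sample bounds are known in the symmetric case [6], and maximum likelihood is asymptotically efficient [7]. Moving estimators are given in [8, 9]. All of these treat the scale as constant within the averaging window. The two-frequency formula of Press [3], for example, converges to a value below $\alpha$ under alternating volatility, since $-\ln[(e^{-bu}+e^{-u})/2]$ is strictly concave in $u$.

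Methods that allow a fluctuating scale either need more structure or lose a power of $n$. Todorov [10] uses high-frequency data with semimartingale volatility. Belomestny [11] uses several Lévy processes with a common, independent clock. Tail estimation with one correction term of relative size $x^{-\alpha}$ has the optimal rate $n^{-1/3}$ [12]. The closest analogue we know is the Weibull mixture model of duration analysis. There the information for the exponent vanishes [13], and Honoré [14] and Ishwaran [15] obtain polynomial rates slower than $n^{-1/2}$ under moment conditions on the mixing law.

In this paper we assume only that the volatility is bounded above and below. It may be discontinuous at every step and may depend on the whole past. We give explicit real-time formulas for the Lévy parameters and prove finite-sample error bounds. We also prove a matching lower bound for the exponent: at fixed $\alpha<2$, arbitrary volatility costs exactly a factor $\sqrt{\ln n}$. To our knowledge neither bound was known.

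Several ingredients have precedents. The ratio at two frequencies is due to Press [3]. Our removal of the location is a Fourier version of Zolotarev's symmetrization [5]. Cancelling bias terms by combining several scales appears in [16, 17]. Our weights cancel all orders at once, as infinite-order kernels do for analytic densities [18]. The lower bound follows the two-point method [19] with matched mixtures, as in [15].

## II. Calculation of Lévy parameters

Let $X_1,X_2,\dots$ be adapted to a filtration $(\mathcal F_t)$. Suppose that for $k>0$

$$
\varphi_t(k):=E[e^{ikX_t}\mid\mathcal F_{t-1}]=\exp(i\gamma_tk-c_tk^{\alpha_t}),\qquad c_t=\sigma_t^{\alpha_t}\Big(1-i\beta_t\tan\frac{\pi\alpha_t}{2}\Big).\tag{1}
$$

At $\alpha_t=1$ we take $c_t=\sigma_t$. The exponent $\alpha_t$ and the location $\gamma_t$ are deterministic. The volatility $\sigma_t>0$ and the skewness $\beta_t\in[-1,1]$ are arbitrary $\mathcal F_{t-1}$-measurable variables, subject to

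$$
\alpha_0\le\alpha_t\le2,\qquad \operatorname{Re}c_t\ge b,\qquad |c_t|^2\le\operatorname{Re}c_t .\tag{2}
$$

Here $\alpha_0\in(0,2)$ is known and $b\in(0,1)$ need not be. For symmetric laws the last two conditions say $b\le\sigma_t^{\alpha_t}\le1$, and any known upper bound can be brought to this form by a change of units. Some restriction on large volatilities is necessary, because a symmetric stable law is a scale mixture of stable laws with any larger exponent.

Note that (1) and (2) imply $|\operatorname{Im}c_t|\le2(2-\alpha_t)$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\alpha_0$ and $b$.

An average of $\exp(-c_tk^\alpha)$ over time is no longer of Lévy form. We therefore look for a linear combination of frequencies whose value is linear in $c_t$. Define

$$
w_j=\frac{2(-1)^{j-1}}{j^2}\left(\frac{\sin(j\pi/8)}{j\pi/8}\right)^4,\qquad W(p)=\sum_{j\ge1}w_jj^p,\qquad q(x)=\sum_{j\ge1}w_j(1-\cos jx).\tag{3}
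$$

Since $|w_j|\le Cj^{-6}$, the function $q$ has four bounded derivatives.

Let $P$ be the $2\pi$-periodic extension of $x^2/2$ from $[-\pi,\pi]$. Let $\xi$ be a sum of four independent uniform variables on $[-\pi/8,\pi/8]$. The Fourier series of $P$ gives $q(x)=EP(x+\xi)-EP(\xi)$. Hence

$$
q(x)=x^2/2\quad\text{for }|x|\le\pi/2,\qquad W(2)=1,\qquad W(0)=5\pi^2/32.\tag{4}
$$

Now integrate $q$ against the kernel $(4\pi\varepsilon)^{-1/2}e^{-x^2/4\varepsilon}$, with $\varepsilon$ complex. The kernel maps $1-\cos jx$ to $1-e^{-\varepsilon j^2}$, and it maps $x^2/2$ to $\varepsilon$. By (4) the difference comes only from $|x|>\pi/2$. So, for $\operatorname{Re}(1/\varepsilon)\ge1$,

$$
\sum_{j\ge1}w_j\big(1-e^{-\varepsilon j^2}\big)=\varepsilon+O\Big(|\varepsilon|^{-1/2}\exp\Big[-\frac{\pi^2}{16}\operatorname{Re}\frac1\varepsilon\Big]\Big).\tag{5}
$$

This identity takes the place of the Padé resummation. All nonlinear powers of $\varepsilon$ have cancelled, so the left side can be averaged over any bounded sequence of volatilities.

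### A. Exponent and scale

Consider a block of $n\ge16$ consecutive observations and a trial exponent $a\in[\alpha_0,2]$, chosen before the block starts. Put

$$
h=\frac1{40\ln n},\qquad J=\lceil\ln^2n\rceil,\qquad k_j=(hj^2)^{1/a},\qquad \Phi(k)=\frac1n\sum_te^{ikX_t},
$$

$$
V_\lambda=W(0)-\sum_{j\le J}w_j|\Phi(\lambda k_j)|^2,\qquad\lambda=1,2.\tag{6}
$$

Write $\bar c=A(1-iB)$ for the block average of $c_t$. Thus $A$ is the mean of $\sigma_t^{\alpha_t}$, and $B$ is the correspondingly weighted mean of $\beta_t\tan(\pi\alpha_t/2)$. For $a=\alpha$, Eq. (5) suggests $V_\lambda\approx2\lambda^\alpha hA$.

Let $\operatorname{lg}x$ be the base-2 logarithm of the point of $[2^{\alpha_0},4]$ nearest to $x$. We set

$$
\alpha^*=\operatorname{lg}\frac{V_2}{V_1},\qquad \hat A=\frac{V_1}{2h}.\tag{7}
$$

Throughout, a vanishing denominator is replaced by 1. To guard against a poor trial value we also compute

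$$
\alpha^\circ=\operatorname{lg}\frac{1-|\Phi(2k_1)|^2}{1-|\Phi(k_1)|^2},\qquad\tau=(\ln\ln n)^{-2}.\tag{8}
$$

The estimate $\hat\alpha$ is the point of $[\alpha^\circ-\tau,\alpha^\circ+\tau]$ nearest to $\alpha^*$. It lies in $[\alpha_0,2]$.

### B. Skewness and location

The product $\Phi(2k)\overline{\Phi(k)}^{\,2}$ does not depend on the location, but it retains the skewness. This leads to

$$
U=\operatorname{Im}\sum_{j\le J}w_j\Phi(2k_j)\overline{\Phi(k_j)}^{\,2},\qquad\hat B=\frac{2U}{V_2-2V_1}.\tag{9}
$$

For the location, when $a>1$, define

$$
H(m)=\operatorname{Im}\sum_{j\le J}w_je^{-imk_j}\Phi(k_j),\qquad \mathcal T(m)=m+\frac{H(m)-\hat BV_1/2}{k_1W(2/a)}.\tag{10}
$$

Let $\hat\gamma$ be the result of applying $\mathcal T$ to $m=0$ a total of $\lceil\ln n\rceil$ times. For $a\le1$ put $\hat\gamma=0$.

The function $W$ is bounded below by a positive constant on $[1,2]$. Indeed, on $[0,\pi]$ we have $q''(x)=1-2\pi p_\xi(\pi-x)$, where $p_\xi$ is the unimodal density of $\xi$. So $q'$ is concave there and vanishes at both ends, which gives $q\ge0$. For $0<p<2$, $W(p)$ is a positive multiple of $\int_0^\infty q(x)x^{-1-p}dx$. Continuity and $W(2)=1$ complete the argument.

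## III. State analysis in real time

Choose a window $N\ge16$, or $N=\infty$. Divide time into consecutive blocks of lengths $n_i=\min(2^{i+3},N)$, $i\ge1$. Start with $a=2$, and use the estimate $\hat\alpha$ of each block as the trial exponent of the next. At time $t$, report the values from the last completed block.

Only the $2J$ sums $\Phi(\lambda k_j)$ are updated as the data arrive. No observation is stored and no density is evaluated. Define

$$
\omega=\sup_{|s-t|\le N}\big(|\alpha_s-\alpha_t|+|\gamma_s-\gamma_t|\big),\qquad r_n(\alpha)=\sqrt{\frac{(2-\alpha)\ln n}{n}}+\frac{\ln n}{n}.
$$

The variation of $\sigma_t$ and $\beta_t$ does not enter $\omega$. Write $\|Y\|_2=(E|Y|^2)^{1/2}$ and $\|Y\|_*=\|\min(1,|Y|)\|_2$.

**Theorem 1.** *Assume (1), (2) and $\omega\le1/\ln N$. For every $t\ge16$, with $n=\min(t,N)$,*

$$
\|\hat\alpha-\alpha_t\|_2\le C\big(r_n(\alpha_t)+\omega\big).\tag{11}
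$$

*Let $A$ and $B$ refer to the last completed block. Then*

$$
\begin{aligned}
\|\hat A-A\|_*&\le C\big(\sqrt{\ln n/n}+\omega\big)\ln\ln n,\\
\|\hat B-B\|_*&\le C\big(\sqrt{\ln n/n}+\omega\ln\ln n\big)&&\text{if }|\alpha_t-1|\ge\chi,\\
\|\hat\gamma-\gamma_t\|_*&\le C\big(\sqrt{\ln n/n}+\omega\big)&&\text{if }\alpha_t\ge1+\chi\text{ and }\sup_s|\gamma_s|\le1 .
\end{aligned}\tag{12}
$$

*In the last two lines $C$ also depends on $\chi>0$.*

The proof is in Appendices A and B. Its mechanism is that a wrong trial exponent multiplies $V_1$ and $V_2$ by nearly the same factor. The factor cancels in (7), so each block contracts the error inherited from the previous one.

## IV. Optimality and the transition to the Gaussian

Let $f_{\alpha,c}$ be the density with Fourier transform $\exp(-c|k|^\alpha)$. For a measure $G$, put $f_{\alpha,G}=\int f_{\alpha,c}\,dG(c)$. Fix $\alpha_1\in(\alpha_0,2]$; the constants in this section may depend on it. The next statement, proved in Appendix C, says how closely a change of volatility can imitate a change of exponent.

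**Proposition 2.** *There is $\delta_0>0$ such that, for all $\alpha\in[\alpha_1,2]$ and $0<\delta\le\delta_0$, there are probability measures $G,G'$ on $[b,1]$ with*

$$
\int\frac{(f_{\alpha,G}-f_{\alpha-\delta,G'})^2}{f_{\alpha-\delta,G'}}\,dx\le\frac{C\delta^2}{(2-\alpha+\delta)\ln(1/\delta)}.\tag{13}
$$

**Theorem 3.** *There is $\theta>0$ with the following property. Let $n$ be large, let $\alpha\in[\alpha_1,2]$, and take any estimator based on $X_1,\dots,X_n$. Its root-mean-square error is at least $\theta r_n(\alpha)/4$ in some model (1), (2) with $\beta_t=\gamma_t=0$, deterministic volatilities, and constant exponent equal to $\alpha$ or $\alpha-\theta r_n(\alpha)$.*

*Proof.* Put $\delta=\theta r_n(\alpha)$ with $\theta\le1$. Draw the $c_t$ independently, from $G$ under exponent $\alpha$ and from $G'$ under exponent $\alpha-\delta$.

We have $\delta^2/(2-\alpha+\delta)\le2\theta\ln n/n$, and $\ln(1/\delta)\ge\frac13\ln n$ for large $n$. So the $\chi^2$-divergence (13) is at most $C\theta/n$. The divergence of the two samples is then at most $e^{C\theta}-1$, which is at most 1 for small $\theta$.

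Their total variation distance is therefore at most $1/2$. Under one of the two laws, the estimator errs by at least $\delta/2$ with probability at least $1/4$. The risk averaged over volatility sequences is no larger than the risk for the worst sequence. ∎

Theorem 1 with $N=\infty$ and Theorem 3 show that $r_n(\alpha)$ is the optimal order of the error at every exponent. The lower bound applies to all estimators, including those that store the data and maximize a likelihood.

There are two regimes. For $2-\alpha\gg\ln n/n$ the error is of order $\sqrt{(2-\alpha)\ln n/n}$. For $2-\alpha\lesssim\ln n/n$ it is of order $\ln n/n$.

For comparison, with constant known volatility the Fisher information near the Gaussian is of order $1/[(2-\alpha)\ln(1/(2-\alpha))]$ [20]. Arbitrary volatility replaces this logarithm by $\ln n$. When $2-\alpha$ is a negative power of $n$, the two are of the same order.

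**Corollary 4.** *Let $\alpha_t$ and $\gamma_t$ be Hölder functions of $t/T$, with order $s\in(0,1]$ and constant $L>0$. Under (1) and (2), the minimax root-mean-square error for $\alpha_T$ is of order $(\ln T/T)^{s/(2s+1)}$ as $T\to\infty$. It is attained by $\hat\alpha$ with $N=\lceil T^{2s/(2s+1)}(\ln T)^{1/(2s+1)}\rceil$.*

*Proof.* For the upper bound, insert $\omega\le2L(N/T)^s$ into (11).

For the lower bound, fix $\alpha\in(\alpha_0,2)$. Compare the constant exponent $\alpha$ with $\alpha-\delta_t$, where $\delta_t=(\delta-L(1-t/T)^s)_+$. Use Proposition 2 independently at each time with $\delta_t>0$, and identical laws at the other times. The divergences sum to at most

$$
C\big(1+T(\delta/L)^{1/s}\big)\,\delta^2/\ln(1/\delta).
$$

This is small when $\delta$ is a small multiple of the stated rate. Conclude as in Theorem 3. ∎

## V. Conclusion

The resummation (5) makes the empirical characteristic function linear in the volatility. This yields explicit real-time formulas that remain valid when the volatility changes at every step. For the exponent they attain the optimal order of error, both near the Gaussian and away from it, and they track a moving exponent at the minimax rate.

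We have proved optimality only for the exponent, and only up to a constant factor. The constants are conservative, and we make no claim about short windows or particular data sets. The skew laws at exactly $\alpha=1$ are not covered. The best constant in (11), and the rate when the location also fluctuates arbitrarily, remain open.

## Appendix A: Error on one block

We condition on the past at the start of the block, so that $a$ is fixed. Let $\alpha,\gamma$ be the values at the last time of the block, and put $d=|a-\alpha|$. We take $n\ge n_0(\alpha_0,b)$ and recall that $\omega\le1/\ln n$.

The statistics $V_\lambda$, $U$ and $\alpha^\circ$ are translation invariant, and we use $H$ only at $m=\gamma$. So we may take $\gamma=0$ and $|\gamma_t|\le\omega$. With $\varepsilon_t=c_tk_1^{\alpha_t}$ and $p_t=2\alpha_t/a$,

$$
\varphi_t(\lambda k_j)=\exp\big(i\gamma_t\lambda k_j-\lambda^{\alpha_t}\varepsilon_tj^{p_t}\big).
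$$

Let $\bar\varphi=n^{-1}\sum_t\varphi_t$ and $Z=\Phi-\bar\varphi$. Each $Z(k)$ is an average of bounded martingale differences. Azuma's inequality gives $P(|Z(k)|>x)\le4e^{-nx^2/16}$. Hence $\||Z(k)|^2\|_2\le C/n$, and the event

$$
\Omega=\{|Z(\lambda k_j)|\le n^{-1/4}\text{ for }\lambda=1,2\text{ and }j\le J\}
$$

has probability at least $1-Cn^{-4}$.

### 1. The safeguard

For every $a\in[\alpha_0,2]$ we have $h^{2/\alpha_0}\le k_1^\alpha\le h^{\alpha_0/2}$ and $k_1^{\alpha_t}=k_1^\alpha(1+o(1))$.

The quantity $1-|\bar\varphi(\lambda k_1)|^2$ is an average over pairs $(s,t)$ of

$$
1-\operatorname{Re}e^{i\theta-z}=\operatorname{Re}z+O(|z|^2+\theta^2).
$$

Here $z=\lambda^{\alpha_s}\varepsilon_s+\lambda^{\alpha_t}\overline{\varepsilon_t}$ and $|\theta|\le4\omega k_1$. It therefore equals $2\lambda^\alpha n^{-1}\sum_t\operatorname{Re}\varepsilon_t$, with relative error $O(h^{\alpha_0/2})$. On $\Omega$ the noise is smaller than this error. Thus $|\alpha^\circ-\alpha|\le\tau$, and

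$$
|\hat\alpha-\alpha|\le\min(|\alpha^*-\alpha|,2\tau)\qquad\text{on }\Omega.\tag{A1}
$$

From now on assume $d\le4\tau$. Since $(d+\omega)\ln\ln n\to0$, uniformly for $j\le J$ we have

$$
k_1^{\alpha_t}=h(1+o(1)),\qquad j^{p_t}=j^2(1+o(1)).
$$

In particular $\rho_t:=\operatorname{Re}\varepsilon_t\in[bh/2,2h]$.

### 2. The bias

Let $\bar V_\lambda,\bar U,\bar H$ be the statistics computed from $\bar\varphi$ instead of $\Phi$. They are averages, over pairs, triples or single times, of real or imaginary parts of

$$
S=W(0)-\sum_{j\le J}w_je^{i\theta k_j-\zeta_j},\qquad\zeta_j=\sum_lz_lj^{p_l},
$$

with a minus sign for $\bar U$ and $\bar H$. There are at most three terms $z_l$, each of the form $\lambda^{\alpha_t}\varepsilon_t$ or its conjugate, and $|\theta|\le4\omega$.

*The phase.* For $hj^2\ge1$, setting $\theta=0$ changes the $j$-th exponential by at most $|\theta|k_je^{-\operatorname{Re}\zeta_j}\le C\omega hj^2$. For $hj^2<1$ the change is $i\theta k_j+O(\omega hj^2)$.

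In $\bar V_\lambda$ and $\bar U$, the number $\theta$ is $\lambda(\gamma_s-\gamma_t)$ or $2\gamma_r-\gamma_s-\gamma_t$, and it averages to zero. So the phase contributes $O(\omega h)$ to these statistics. It contributes $O(\omega k_1)$ to $\bar H$ when $a>1$.

*The main term.* Now let $\theta=0$. For $j>J$ we have $\operatorname{Re}\zeta_j\ge(\ln n)^3/C$, so extending the sum to infinity costs $O(n^{-2})$. Then $S=\sum_lz_lW(p_l)+R(p)+O(n^{-2})$, where

$$
R(p)=\sum_{j\ge1}w_j(1-e^{-\zeta_j}-\zeta_j).
$$

From $|1-e^{-\zeta_j}|\le|\zeta_j|$ we get, when all $p_l\le9/4$,

$$
|\partial R/\partial p_l|\le Ch^2\sum_jj^{-6+9/2}\ln j\le Ch^2 .
$$

At $p_l=2$, apply (5) to $\varepsilon=\sum_lz_l$. By (2), each $c_t$ lies in the disc with diameter $[0,1]$, so $\varepsilon$ lies in the disc with diameter $[0,16h]$. Thus $\operatorname{Re}(1/\varepsilon)\ge1/(16h)$, and also $|\varepsilon|\ge bh/2$. Since $40\pi^2/256>3/2$, this gives $R=O(n^{-3/2})$ at $p_l=2$. In general, therefore, $R=O(h^2(d+\omega)+n^{-3/2})$.

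Put $\kappa=n^{-1}\sum_t\varepsilon_tW(p_t)$ and $\mathcal E=h^2d+h\omega+n^{-3/2}$. We have shown

$$
\begin{aligned}
\bar V_\lambda&=2\lambda^\alpha\operatorname{Re}\kappa+O(\mathcal E),\\
\bar U&=-(2^\alpha-2)\operatorname{Im}\kappa+O(\mathcal E),\\
\bar H(\gamma)&=-\operatorname{Im}\kappa+O(\mathcal E+\omega k_1)\qquad(a>1).
\end{aligned}\tag{A2}
$$

Since $W(2)=1$ and $W$ is Lipschitz near 2, we also have

$$
\kappa=h\bar c+O\big(h(d+\omega)\ln\ln n\big),\qquad-\frac{\operatorname{Im}\kappa}{\operatorname{Re}\kappa}=B+O(\omega\ln\ln n).\tag{A3}
$$

For the second relation, compare $k_1^{\alpha_t}W(p_t)$ with the real constant $k_1^\alpha W(2\alpha/a)$.

### 3. The noise

The conditional variance of $e^{i\lambda k_jX_t}$ is $1-|\varphi_t(\lambda k_j)|^2\le Chj^2$. Hence $\|Z(\lambda k_j)\|_2\le Cj\sqrt{h/n}$. Summing against $|w_j|$ gives

$$
\|V_\lambda-\bar V_\lambda\|_2+\|U-\bar U\|_2+\|H(\gamma)-\bar H(\gamma)\|_2\le C\sqrt{h/n}.\tag{A4}
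$$

On $\Omega$ each of these differences is $O(n^{-1/4})$.

Near the Gaussian there is a further cancellation. With $\eta=2-\alpha+d+\omega$, we claim

$$
\|(V_2-\bar V_2)-2^\alpha(V_1-\bar V_1)\|_2\le C\big(\sqrt{\eta h/n}+1/n\big).\tag{A5}
$$

By (A4) we may assume that $\eta$ is small, so that $2/a\le1.1$. We may also replace $2^\alpha$ by 4, at cost $C\eta\sqrt{h/n}$.

Write $|\Phi|^2-|\bar\varphi|^2=2\operatorname{Re}(\overline{\bar\varphi}Z)+|Z|^2$. The quadratic terms contribute $O(1/n)$. In the linear terms use

$$
|\varphi_s(\lambda k_j)-e^{-\rho_s\lambda^2j^2}|\le C\eta j^3,
$$

which follows from $|\gamma_s|\le\eta$, $|\operatorname{Im}\varepsilon_s|\le C\eta h$ and $|\lambda^{\alpha_s}j^{p_s}-\lambda^2j^2|\le C\eta j^3$. This replacement again costs $C\eta\sqrt{h/n}$. What remains is $-2n^{-1}\sum_s\Lambda(\rho_s)$, where

$$
\Lambda(\rho)=\sum_{j\le J}w_j\big[e^{-4\rho j^2}\operatorname{Re}Z(2k_j)-4e^{-\rho j^2}\operatorname{Re}Z(k_j)\big].
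$$

The $\rho_s$ may depend on the data, so we use

$$
\sup_{bh/2\le\rho\le2h}|\Lambda(\rho)|\le|\Lambda(2h)|+\int_{bh/2}^{2h}|\Lambda'(\rho)|\,d\rho .
$$

For fixed $\rho$, each of $-\Lambda(\rho)$ and $-h\Lambda'(\rho)$ is an average of martingale differences $Y_t-E[Y_t\mid\mathcal F_{t-1}]$. Here

$$
Y_t=\sum_{\lambda=1,2}\sum_{j\le J}y_{\lambda j}(1-\cos\lambda k_jX_t),
$$

with deterministic coefficients $|y_{\lambda j}|\le Cj^{-6}$. To obtain (A5) it is enough to show

$$
E[Y_t^2\mid\mathcal F_{t-1}]\le C(\eta h+n^{-3/2}).\tag{A6}
$$

Put $g=1-\operatorname{Re}\varphi_t$. The conditional mean of $(1-\cos kX_t)(1-\cos k'X_t)$ is

$$
g(k)+g(k')-\tfrac12g(k+k')-\tfrac12g(|k-k'|).
$$

Each argument that occurs has the form $k_1z$, with $z=\lambda j^{2/a}$ or $z=|\lambda j^{2/a}\pm\lambda'j'^{2/a}|$. Let $z_0$ be the value of $z$ at $a=2$, and let $m=\max(j,j')$. Then $z\le4m^{1.1}$, and the mean value theorem gives $|z^{\alpha_t}-z_0^2|\le C\eta m^3$. Moreover,

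$$
1-\cos(\gamma_tk_1z-z^{\alpha_t}\operatorname{Im}\varepsilon_t)\le\tfrac12\omega^2hz^2+z^{\alpha_t}|\operatorname{Im}\varepsilon_t|\le C\eta hm^3 .
$$

Therefore $g(k_1z)=1-e^{-\rho_tz_0^2}+O(\eta hm^3)$, and these errors are summable against $j^{-6}j'^{-6}$. It follows that

$$
E[Y_t^2\mid\mathcal F_{t-1}]=E(Y^\circ)^2+O(\eta h),\qquad Y^\circ=\sum y_{\lambda j}(1-\cos\lambda jx),
$$

where $x$ is a centred Gaussian of variance $2\rho_t$.

Finally let $\Gamma(x)=q(2x)-4q(x)$, and let $x'$ be an independent centred Gaussian of variance $2\rho$. Up to a truncation error $O(n^{-2})$, the variable $Y^\circ$ for $\Lambda$ equals $E_{x'}[\Gamma(x+x')-\Gamma(x')]$. For $h\Lambda'$ it is the same expression with $h\Gamma''$ in place of $\Gamma$.

By (4), the bounded functions $\Gamma$ and $\Gamma''$ vanish on $[-\pi/4,\pi/4]$. The variance of $x+x'$ is at most $8h$. Hence

$$
E(Y^\circ)^2\le Ce^{-\pi^2/(256h)}+Cn^{-4}\le Cn^{-3/2}.
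$$

This proves (A6), and with it (A5).

### 4. The contraction

On $\Omega$, Eqs. (A2) and (A3) give $V_1\ge bh$. So $|\alpha^*-\alpha|\le C|V_2-2^\alpha V_1|/h$ there. By (A1), (A2) and (A5),

$$
\|\hat\alpha-\alpha\|_2\le C\Big(hd+\omega+\sqrt{(2-\alpha+d+\omega)\ln n/n}+\ln n/n\Big).
$$

For large $n$ we have $Ch\le1/8$. Also $C\sqrt{d\ln n/n}\le d/8+C'\ln n/n$. Thus, whenever $d\le4\tau$,

$$
\|\hat\alpha-\alpha\|_2\le d/4+C\big(r_n(\alpha)+\omega\big).\tag{A7}
$$

## Appendix B: Proof of Theorem 1

The last completed block has length between $\min(t,N)/4$ and $\min(t,N)$, and it ended fewer than $N$ steps ago. It therefore suffices to prove the bounds at the ends of blocks. Blocks of bounded length are covered by enlarging $C$.

### 1. The exponent

Let $\alpha^{(i)}$ be the exponent at the end of block $i$, and let $e_i=\|\hat\alpha_i-\alpha^{(i)}\|_2$. Let $i_0$ be the first index with $n_{i_0}\ge n_0$.

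For $i>i_0$, Eq. (A1) for the preceding block shows that $d\le4\tau$ in block $i$, outside an event of probability $Cn_i^{-4}$. So (A7) gives

$$
e_i\le e_{i-1}/4+C\big(r_{n_i}(\alpha^{(i)})+\omega\big).
$$

Since $n_{i-m}\ge2^{-m}n_i$ and $|\alpha^{(i-m)}-\alpha^{(i)}|\le m\omega$,

$$
r_{n_{i-m}}(\alpha^{(i-m)})\le2^{m+1}\big(r_{n_i}(\alpha^{(i)})+m\omega\big).
$$

Iterating the recursion produces the convergent series $\sum_m2^{-m}(1+m)$ and an initial term $2\cdot4^{-(i-i_0)}\le C/n_i$. This proves (11). It also gives $\|d\|_2\le C(\sqrt{\ln n/n}+\omega)$.

### 2. The other parameters

We work on $\Omega\cap\{d\le4\tau\}$, whose complement has probability $O(n^{-4})$. The bound for $\hat A$ follows directly from (A2)–(A4).

Let $\mathcal N$ be the sum of the absolute values of the differences in (A4). If $\alpha$ is bounded away from 1, then $|V_2-2V_1|\ge h/C$, and (A2) gives

$$
\hat B=-\operatorname{Im}\kappa/\operatorname{Re}\kappa+O\big((\mathcal E+\mathcal N)/h\big).
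$$

Together with (A3) and (A4), this is the bound for $\hat B$.

For the location we have $a>1$ for large $n$, and hence $h\le k_1\le\sqrt h$. The last display and (A2) give

$$
|\mathcal T(\gamma)-\gamma|\le C\big((\mathcal E+\mathcal N)/h+\omega\big)=o(1).
$$

For $|m-\gamma|\le1$ we have $|1-e^{-imk_j}\Phi(k_j)|\le C\sqrt h\,j^2$. Therefore

$$
\mathcal T'(m)=1-\frac1{W(2/a)}\sum_{j\le J}w_jj^{2/a}\operatorname{Re}\big(e^{-imk_j}\Phi(k_j)\big)=o(1).
$$

So $\mathcal T$ maps $[\gamma-1,\gamma+1]$ into itself with Lipschitz constant at most $1/3$, and this interval contains 0. After $\lceil\ln n\rceil$ steps,

$$
|\hat\gamma-\gamma|\le n^{-1}+\tfrac32|\mathcal T(\gamma)-\gamma|.
$$

This completes the proof of (12). ∎

## Appendix C: Proof of Proposition 2

We use the Hilbert norm $\|f\|^2=\int|f(x)|^2(1+|x|)^{1+\alpha}dx$. By Cauchy–Schwarz it dominates the $L^1$ norm up to a constant. Abbreviate $f_z=f_{\alpha,z}$, where $z$ may be complex with $\operatorname{Re}z>0$.

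### 1. Bounds on the densities

Let $\psi$ be even, continuous, and smooth away from 0. Suppose that, for some $\mu\in[\alpha_0/2,2]$ and all $k>0$,

$$
|\psi(k)|\le\min(1,k^{-2}),\qquad|k^r\psi^{(r)}(k)|\le\min(k^\mu,k^{-2}),\quad r=1,\dots,4.
$$

Then its inverse Fourier transform is $O((1+|x|)^{-1-\mu})$.

For $|x|\le1$ this is clear. For $|x|>1$, write the transform as $-(\pi x)^{-1}\int_0^\infty\psi'(k)\sin kx\,dk$, and split the integral with a smooth cutoff at $k\sim1/|x|$. The lower part is $O(|x|^{-\mu})$ directly. The upper part is $O(|x|^{-\mu})$ after three integrations by parts.

Apply this to $e^{-z|k|^\alpha}$ with $|z|=1$ and $\mu=\alpha$. The hypotheses hold up to a factor $C(\operatorname{Re}z)^{-K}$, with $K=4+2/\alpha_0$. Rescaling $x$ gives, for all $\operatorname{Re}z>0$,

$$
\|f_z\|\le C\big(|z|^{1/2}+|z|^{-1/(2\alpha)}\big)\big(|z|/\operatorname{Re}z\big)^K.\tag{C1}
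$$

The map $z\mapsto f_z$ is holomorphic, being holomorphic for each $x$ and locally bounded in norm.

The same Fourier bound with $\mu=3\alpha/4$ applies to the first two derivatives of $f_{\alpha',c}$ in $\alpha'$ or in $c$. These are therefore bounded in norm for $7\alpha/8\le\alpha'\le\alpha$ and $b\le c\le2$.

We also need a lower bound. For $\alpha_0\le\alpha'<2$ and $b\le c\le1$,

$$
f_{\alpha',c}(x)\ge C^{-1}(2-\alpha')(1+|x|)^{-1-\alpha'}.\tag{C2}
$$

To see this, recall that the Lévy density is $c\,\pi^{-1}\Gamma(1+\alpha')\sin(\pi\alpha'/2)|y|^{-1-\alpha'}$, whose coefficient is comparable to $2-\alpha'$. Jumps of size above 1 have bounded total rate. The compensated smaller jumps have bounded variance. The event of exactly one large jump, together with Chebyshev's inequality, gives (C2) for $|x|\ge C$. Unimodality of the symmetric stable density extends it to all $x$.

### 2. Imitating a large volatility by bounded ones

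For $M\ge2$, take equally spaced points $v_1<\dots<v_M$ spanning $[(1+1/b)/2,\,1/b]$. Put

$$
Q(v)=\prod_{i=1}^M\frac{v_i-v}{v_i+v}.
$$

Fix an integer $K'\ge K+1/(2\alpha_0)+1$. For $c\ge1$, let $v_0=1/c$ and

$$
\ell_i(c)=\Big(\frac{v_0}{v_i}\Big)^{K'}\frac{Q(v_0)}{Q'(v_i)(v_0-v_i)} .
$$

Apply the residue theorem in the half-plane $\operatorname{Re}v>v_0/2$. By (C1) the integrand below is $O(|v|^{-2})$ there, so

$$
f_c-\sum_i\ell_i(c)f_{1/v_i}=-\frac1{2\pi i}\int_{\operatorname{Re}v=v_0/2}f_{1/v}\Big(\frac{v_0}{v}\Big)^{K'}\frac{Q(v_0)}{Q(v)}\frac{dv}{v-v_0}.
$$

On the line of integration we have $|v-v_0|=|v|$ and $|Q(v)|\ge Q(v_0/2)$. From $\ln Q(v)=-2\sum_i\operatorname{artanh}(v/v_i)$ we get

$$
Q(v_0)/Q(v_0/2)\le\exp\Big(-\sum_iv_0/v_i\Big)\le e^{-bM/c}.
$$

On the same line, (C1) gives $\|f_{1/v}\|\le Cv_0^{-1/2}(|v|/v_0)^{K'-1}$. Integration yields

$$
\Big\|f_c-\sum_i\ell_i(c)f_{1/v_i}\Big\|\le C\sqrt c\,e^{-bM/c},\qquad c\ge1.\tag{C3}
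$$

The equal spacing gives $|Q'(v_i)|\ge(CM)^{-(M-1)}(i-1)!\,(M-i)!/C\ge e^{-CM}$. Hence $\sum_i|\ell_i(c)|\le e^{CM}$, uniformly in $c\ge1$.

### 3. Imitating a change of exponent

Let $D=\partial_\alpha f_{\alpha,1}$. Its Fourier transform is $-\alpha^{-1}u\ln u\,e^{-u}$, with $u=|k|^\alpha$. We use the identity

$$
u\ln u=\int_0^\infty\big(e^{-su}-1+su\mathbf 1_{s<1}\big)\frac{ds}{s^2}+(1-\gamma_E)u,
$$

where $\gamma_E$ is Euler's constant; it is verified by differentiating in $u$. With $\dot f=\partial_cf_c|_{c=1}$, it gives

$$
-\alpha D=\int_0^\infty\big(f_{1+s}-f_1-s\mathbf 1_{s<1}\dot f\big)\frac{ds}{s^2}-(1-\gamma_E)\dot f .
$$

The integral converges in norm by the bounds of subsection 1.

Discard the range $s<1/M$, and replace $\dot f$ by $M(f_{1+1/M}-f_1)$. These two changes cost $O(\ln M/M)$ in norm. The result is $\int f_c\,d\Pi(c)$ for a signed measure $\Pi$ on $[1,\infty)$. It has total variation $O(M^2)$ on $[1,2]$ and density $O(c^{-2})$ beyond 2.

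Now replace each $f_c$ by its approximation in (C3). The cost is at most

$$
CM^2e^{-bM/2}+C\int_2^\infty c^{-3/2}e^{-bM/c}dc\le CM^{-1/2}.
$$

We have obtained a signed measure $\nu$ on $[b,1]$, of total variation at most $e^{C_1M}$, with

$$
\|D-f_{\alpha,\nu}\|\le CM^{-1/2}.\tag{C4}
$$

Since $\int D\,dx=0$, the total mass of $\nu$ is $O(M^{-1/2})$. Adding an atom at $c=1$ makes this mass zero, and preserves both bounds after enlarging the constants.

Let $\nu_\pm$ be the positive and negative parts of $\nu$, each of mass $m$. Choose $M=\lfloor\ln(1/\delta)/(2C_1)\rfloor$, so that $m\le\delta^{-1/2}$. With $G_0$ the unit mass at $c=1$, define

$$
G=(1-\delta m)G_0+\delta\nu_-,\qquad G'=(1-\delta m)G_0+\delta\nu_+ .
$$

These are probability measures on $[b,1]$. Taylor's formula in the exponent gives, in norm,

$$
f_{\alpha-\delta,G'}-f_{\alpha,G}=-\delta D+\delta f_{\alpha,\nu}+O\big(\delta^2(1+m)\big).
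$$

By (C4) the right side has norm at most $C\delta/\sqrt{\ln(1/\delta)}$. By (C2),

$$
1/f_{\alpha-\delta,G'}(x)\le C(1+|x|)^{1+\alpha}/(2-\alpha+\delta).
$$

These two bounds give (13). ∎
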